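\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rs}{R_{\mathrm{sig}}}
\newcommand{\Ro}{R_{\mathrm{op}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}

\title{Inverting a noisy operator is as hard as applying it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $f$ from noisy observations of $Kf$ and of the operator $K$. Minimax rates for this problem have been derived separately for each structure of the operator noise. We prove a general rule. Up to constants, the minimax risk is the risk with a known operator plus the risk of estimating the image $Kx$ of a known vector $x$. The rule holds for every norm, every symmetric convex class of signals, every Gaussian noise, and every convex class of operators with uniform mapping properties. Under a doubling condition it extends to nonlinear operators and non-Gaussian data. In the Gaussian model, the error in the operator adds nothing to the price of adapting to the class of the signal. For a square system with no prior information, we show that adding imaginary noise before inverting gives a first-order efficient estimator, even in cases where the plug-in estimator is inconsistent. As an application we find the minimax $L^p$ rates of Laplace deconvolution with a noisy kernel, which have a new regime when $p<2$.
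\end{abstract}

\section{Introduction}

In fluorescence spectroscopy and in contrast enhanced imaging, a function $f$ has to be recovered from noisy values of
\begin{equation}\label{laplace}
g*f(t)=\int_0^t g(t-v)f(v)\,dv,
\end{equation}
and the kernel $g$ is itself the result of a measurement. Abramovich, Pensky and Rozenholc \cite{APR} and Comte et al.\ \cite{CCPR} studied this problem for a known kernel. Vareschi \cite{V} included the error in $g$. His model is an instance of the inverse problem with error in the operator,
\begin{equation}\label{model}
y=Kf+\ep\xi,\qquad K_\de=K+\de B .
\end{equation}
The basic question about \eqref{model} is what it costs not to know $K$.

The known answers differ from one model to another. Let $f$ have smoothness $s$, let $K$ have degree of ill-posedness $\nu$, and measure the error in $L^2$. If $B$ is an operator white noise in dimension $d$, the cost is $\de^{2s/(2s+2\nu+d)}$ (Efromovich and Koltchinskii \cite{EK}, Hoffmann and Rei\ss{} \cite{HR}). If only the singular values are unknown, it is $\de^{\min(1,s/\nu)}$ (see Neumann \cite{N}, Cavalier and Hengartner \cite{CH}, Johannes \cite{J}, and Johannes and Schwarz \cite{JS}). Block diagonal operators give yet other exponents (Delattre et al.\ \cite{DHPV}). For \eqref{laplace} in the Laguerre basis, where $B$ is a triangular Toeplitz matrix, the cost is $\de^{s/(s+\nu)}$ up to logarithms \cite{V}. Prior information on $K$ matters too: \cite[Theorem 5.5]{HR} gives faster upper bounds for sparse operators.

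The usual proof of an upper bound shows that a finite section of an estimate of $K$ is accurate in operator norm, and then inverts it. The lower bounds rest on a perturbation designed for the model at hand. More general settings have been treated by Bekri, Juditsky and Nemirovski \cite{BJN}, who obtain computable risk bounds, and by Spokoiny \cite{S}, who analyses regularized estimators in finite samples. To our knowledge, no general description of the minimax risk has been available.

This paper gives one. For a convex class of operators with uniform mapping properties, Theorem \ref{main} states that
\begin{equation}\label{principle}
\text{minimax risk}\ \asymp\ \text{risk with a known operator}\ +\ \sup_x\ \text{risk of estimating }Kx .
\end{equation}
Here $x$ is a \emph{known} element of the signal class, and the error in $Kx$ is measured after applying the inverse of a known reference operator. Both terms on the right concern linear problems. The constants depend only on the mapping constant of the class. They do not depend on the norm, on the signal class or on the covariance of either noise, and $K$ need not be estimable in operator norm.

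The proof uses no distributional computation. The method of continuity \cite[Section 5.2]{GT} reduces inversion to a number of forward evaluations, each of which is estimated from a fresh part of the data. Inexact iterations of this kind are familiar from adaptive wavelet solvers \cite{CDD} and from fitted value iteration \cite{MS}. Our hypothesis is preserved when each operator is replaced by its inverse, so the same construction also proves the lower bound.

Section \ref{secmodel} describes the model. Section \ref{secmain} states \eqref{principle}, its nonlinear and adaptive versions, and a counterpart with leading constant one that needs no class of operators. Section \ref{seclap} returns to \eqref{laplace}. Section \ref{secex} gives three examples, and Section \ref{secproofs} contains the proofs.

\section{The observation model}\label{secmodel}

\subsection{The signal}

Let $(X,\|\cdot\|)$ be a real separable Banach space, whose norm is the loss. The signal class $F\subset X$ is nonempty, bounded, closed, convex and symmetric. We write $MF=\{Mf:f\in F\}$.

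Fix a known injective linear operator $K_0$ on $X$, for instance $\nu$-fold integration. The unknown operator is
\[
K=K_0A,\qquad A\in\cA,
\]
where $\cA$ is a class of maps from $X$ to $X$ that contains the identity $I$. We observe a variable $y$ whose law is determined by $q=Af$ and by a noise level $\ep$.

\subsection{Error in the operator}

Independently of $y$, we receive an observation of the operator at level $\de>0$. Its law is determined by $A$ and $\de$. We only require that it can be \emph{split}: if $\de_1^{-2}+\dots+\de_N^{-2}\le\de^{-2}$, then a randomization not depending on $A$ turns it into independent observations at levels $\de_1,\dots,\de_N$. This is true of $\lfloor\de^{-2}\rfloor$ independent draws from any law $P_A$, such as noisy input--output pairs or a sample from an error distribution.

By the \emph{Gaussian model} we mean \eqref{model} with linear operators. Precisely, we observe countably many linear functionals of $Kf$ and of $K$, perturbed by $\ep\xi$ and $\de B$. The sequences $\xi$ and $B$ are independent, centred and Gaussian, with known and arbitrary covariances. This observation can be split as well. If $B'$ is an independent copy of $B$ and $t>0$, then $K_\de+\de tB'$ and $K_\de-\de B'/t$ are independent. Their levels are $\de(1+t^2)^{1/2}$ and $\de(1+t^{-2})^{1/2}$, and the operation can be repeated.

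\subsection{Three minimax risks}

Estimators may be randomized. For $M>0$ define
\begin{align*}
R(\ep,\de,M)&=\inf_{\hat f}\ \sup_{f\in MF,\ A\in\cA}\E\|\hat f-f\|,\\
\Rs(\ep,M)&=\inf_{\hat q}\ \sup_{q\in MF}\E\|\hat q-q\|,\\
\Ro(\de,M)&=\sup_{x\in MF}\ \inf_{\hat v}\ \sup_{A\in\cA}\E\|\hat v-Ax\| .
\end{align*}
The estimator $\hat f$ uses both observations. The estimator $\hat q$ uses $y$, so $\Rs$ is the minimax risk for the known operator $K_0$. The estimator $\hat v$ uses $x$ and the observation of the operator. The risk $\Ro$ is nondecreasing in both arguments. We omit $M$ when it equals $1$.

\section{Features of the operator and main results}\label{secmain}

\subsection{Degree of ill-posedness}

All the ill-posedness is carried by $K_0$, on which we impose nothing further. The following assumption says that $K$ has the same mapping properties as $K_0$. Put $A_t=(1-t)I+tA$.

\begin{assumption}\label{stab}
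There is $\kappa\ge1$ such that every $A\in\cA$ satisfies:
\begin{enumerate}
\item[(i)] for $0\le t\le1$, the map $A_t$ is a bijection of $X$, and $A_t$ and $A_t^{-1}$ are $\kappa$-Lipschitz;
\item[(ii)] $A(MF)\subset\kappa MF$ for all $M>0$;
\item[(iii)] $A^{-1}(MF)\subset\kappa MF$ for all $M>0$.
\end{enumerate}
\end{assumption}

If $\cA$ is a convex set of linear operators, (i) reduces to $\|A\|,\|A^{-1}\|\le\kappa$. When $K_0$ is an isomorphism from $L^2$ onto $H^\nu$, this means that every $K$ is one too, with uniform constants. Condition (ii) is a uniform version of \cite[Assumption 5.3]{HR}. Note that $A$ need not be close to $I$.

\subsection{Algorithm I and the minimax risk}

Lemma \ref{scheme} below provides a map $\Phi_A(x,q)$ that moves $x$ closer to $A^{-1}q$ by a prescribed factor. It is computed from a bounded number of evaluations of $A$, by a rule that does not depend on $A$.

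\medskip\noindent\textbf{Algorithm I.} Estimate $q$ by some $\hat q\in\kappa F$. Split the observation of the operator into parts of levels $2^J\de,\dots,4\de,2\de$, with $J$ large, and use them in this order. Start from $x=0$. With each part, replace $x$ by the projection on $\kappa F$ of an estimate of $\Phi_A(x,\hat q)$.

\begin{theorem}\label{main}
In the Gaussian model, let $\cA$ be a convex set of invertible linear operators containing $I$. Suppose that
\[
\|A\|\le\kappa,\qquad\|A^{-1}\|\le\kappa,\qquad AF\subset\kappa F\qquad\text{for all }A\in\cA .
\]
There is a constant $C$, depending only on $\kappa$, such that for all $\ep\ge0$ and $\de>0$,
\begin{equation}\label{sep}
C^{-1}\big(\Rs(\ep)+\Ro(\de)\big)\le R(\ep,\de)\le C\big(\Rs(\ep)+\Ro(\de)\big).
\end{equation}
\end{theorem}

In particular, the two noises never interact on such classes. Linearity, convexity and Gaussianity can all be dropped if (iii) holds and the two risks on the right grow at most polynomially.

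\begin{theorem}\label{general}
In the general model of Section \ref{secmodel}, let $\cA$ satisfy Assumption \ref{stab}. Suppose that for some $D\ge1$ and all $\de,M>0$,
\begin{equation}\label{doubling}
\Ro(2\de,2M)\le D\,\Ro(\de,M),\qquad\Rs(\ep,2M)\le D\,\Rs(\ep,M).
\end{equation}
Then \eqref{sep} holds with $C$ depending only on $\kappa$ and $D$. The upper bound does not require (iii).
\end{theorem}

These are statements about attainable risk. Our constant grows very fast with $\kappa$, and we make no claim about the computational cost of Algorithm I.

\subsection{Adaptation}

Let $(F_\alpha)$ be any family of signal classes. Call a family of numbers $(r_\alpha)$ \emph{attainable} if a single estimator has maximal risk at most $r_\alpha$ on $F_\alpha$ for every $\alpha$. Write $\Ro^\alpha$ for the risk $\Ro$ associated with $F_\alpha$.

\begin{theorem}\label{adapt}
In the Gaussian model, let $\cA$ be convex and satisfy Assumption \ref{stab} for every $F_\alpha$, with the same $\kappa$. Let $\inf_\alpha r_\alpha>0$. The following hold with $C$ depending only on $\kappa$.
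\begin{enumerate}
\item[(a)] If $(r_\alpha)$ is attainable with the known operator $K_0$, then $\big(Cr_\alpha+C\Ro^\alpha(\de)\big)$ is attainable with the unknown operator.
\item[(b)] If $(r_\alpha)$ is attainable with the unknown operator, then it is attainable with $K_0$, and $\Ro^\alpha(\de)\le Cr_\alpha$ for all $\alpha$.
\end{enumerate}
\end{theorem}

Thus any price for not knowing the class of $f$ is paid in the $\ep$ term alone.

\subsection{Algorithm II: no prior information on the operator}

Now consider a square system, such as a Galerkin section of \eqref{model}. Let $X=\R^n$ with any norm, and let $K$ be any invertible matrix. No reference operator and no class are given. The matrix $B$ is centred Gaussian with an arbitrary known covariance. The vector $\xi$ is centred, square integrable and independent of $B$. The counterparts of $\Ro$ and of $\Rs+\Ro$ are the numbers $\eta$ and $\rho$ given by
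\[
\eta^2=\sup_{\|x\|\le1}\E\|\de K^{-1}Bx\|^2,\qquad\rho^2=\E\|K^{-1}(\ep\xi-\de Bf)\|^2 .
\]
The supremum is outside the expectation, so $\eta$ can be much smaller than the operator norm of $\de K^{-1}B$.

\medskip\noindent\textbf{Algorithm II.} Draw an independent copy $B'$ of $B$ and set
\[
\hat f=\operatorname{Re}\big[(K_\de+\mathrm i\,\de B')^{-1}y\big],
\]
with $\hat f=0$ if the matrix is singular.

\begin{theorem}\label{imag}
There is an event $\Omega$ with $\PP(\Omega^c)\le64\,n^2\,2^{-1/(8\eta^2)}$ such that
\[
\Big(\E\,\mathbf 1_\Omega\big\|\hat f-f-K^{-1}(\ep\xi-\de Bf)\big\|^2\Big)^{1/2}\le64\,\eta\rho .
\]
\end{theorem}

The vector $K^{-1}(\ep\xi-\de Bf)$ is the differential of $(Kf,K)\mapsto f$ applied to the noise. For Gaussian $\xi$ it is therefore the first-order error of an efficient estimator. Algorithm II has this error as soon as $\eta^2\log(2n)\to0$. Imaginary noise is a classical way to remove bias in measurement error models (Stefanski \cite{St}), and the bias of noisy inverses has been studied by Etter and Ying \cite{EY}. The point of Theorem \ref{imag} is that imaginary noise also makes control of the operator norm unnecessary.

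\section{Application to Laplace deconvolution}\label{seclap}

In this section $\ep,\de\in(0,1/2)$, and the constants in $\asymp$ and $\lesssim$ do not depend on them.

\subsection{Kernels with an integrable derivative}

We observe $g*f+\ep\xi$ and $g_\de=g+\de b$, where $\xi$ and $b$ are independent white noises on $(0,1)$. Functions are extended by zero to negative times, and norms are taken on $(0,1)$. Let $X=L^p(0,1)$ with $1\le p<\infty$. For $s>0$ and $k=\lfloor s\rfloor+1$, the signal class is the Nikol'skii ball
\[
F=\big\{f:\ \|f\|_p\le1,\ \ \|\Delta_h^kf\|_p\le h^s\text{ for all }h>0\big\},\qquad\Delta_hf=f-f(\cdot-h).
\]
Smoothness is thus required across the origin.

Let $r\ge1$ be an integer, let $\mathcal J^r$ denote $r$-fold integration from $0$, and let $Q\ge1$. The kernels are
\begin{equation}\label{kernels}
g(t)=\frac{a\,t^{r-1}}{(r-1)!}+\mathcal J^rw(t),\qquad\frac1Q\le a\le Q,\qquad\int_0^1e^{-Qt}|w(t)|\,dt\le\frac a2 .
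\end{equation}
Up to sign, every kernel satisfying the standard conditions (A1) and (A2) of \cite{V} has this form on $(0,1)$ for large $Q$. These conditions say that the first derivative of $g$ that does not vanish at $0$ has order $r-1$, and that $g^{(r)}$ is integrable.

\begin{theorem}\label{Lp}
Let
\[
\gamma=\min\Big\{1,\ \frac sr,\ \frac{s+1-1/p}{r+1/2}\Big\}.
\]
If only one of the three terms attains the minimum, then
\[
R(\ep,\de)\asymp\ep^{2s/(2s+2r+1)}+\de^\gamma .
\]
Otherwise the lower bound still holds, and the upper bound holds with $\de^\gamma\log(1/\de)$ in place of $\de^\gamma$.
\end{theorem}

For $p\ge2$ the exponent is $\min(1,s/r)$, as for diagonal operators. For $p<2$ the third term is the smallest on the interval
\[
2r(1-1/p)<s<r+1/p-1/2 .
\]
The proof shows that $A$ cannot be estimated consistently in operator norm on this class. Theorem \ref{adapt} applies to the family of all $s$, so the term in $\de$ is attained without knowing $s$ and without any further logarithm.

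\subsection{Laguerre--Sobolev classes}

Identify a function on $\R_+$ with the power series $f(z)=\sum_{k\ge0}f_kz^k$ of its Laguerre coefficients. With an ideal design, the model of \cite{V} reads
\[
y=\dot gf+\ep\xi,\qquad\dot g_\de=\dot g+\de b,
\]
where $\dot g(z)=(1-z)g(z)$ and the coefficients of $\xi$ and $b$ are independent standard Gaussian variables. Let $X=\ell^2$ and $F=W^s=\{f:\sum(k+1)^{2s}f_k^2\le1\}$. Write $K_L$ for the $L\times L$ lower triangular Toeplitz matrix of $\dot g$.

\begin{corollary}\label{laguerre}
Let $s>1/2$ and $\nu>1/2$.
\begin{enumerate}
\item[(a)] Let $\beta\ge s$, and let $c>0$ be small enough. Over the kernels $\dot g=(1-z)^\nu(1+w)$ with $w\in cW^\beta$, the minimax risk is of order $\ep^{s/(s+\nu)}+\de^{\beta/(\beta+\nu)}$.
\item[(b)] Let $Q$ be large enough. Over all kernels with $\|K_L^{-1}\|_{\mathrm{HS}}\le QL^\nu$ for every $L\ge1$, the minimax risk is of order $(\ep+\de)^{s/(s+\nu)}$.
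\end{enumerate}
\end{corollary}

Part (b) is the rate of \cite{V} with no logarithm in either bound. Our estimator uses $s$ and $\nu$, whereas the one in \cite{V} is adaptive. Part (a) shows that, for smooth kernels, the cost of the operator error is governed by the smoothness of the kernel alone.

\section{Three examples}\label{secex}

\noindent\textbf{Operator white noise.} Let $X$ embed continuously in a Hilbert space $H$, and let $K_0$ take values in a Hilbert space. Let $\xi$ be a white noise and $B$ an operator white noise, as in \cite{EK,HR}. Fix $x_0\in F\setminus\{0\}$ and put $e=x_0/\|x_0\|_H$. Let $\cA$ be as in Theorem \ref{main}, and suppose that for some $c>0$ it contains all operators $I+c\langle\cdot,e\rangle_Hu$ with $u\in F$.

The variable $K_\de x$ is an observation of $K_0(Ax)$ in white noise of level $\de\|x\|_H$. By rescaling, $\Ro(\de)\lesssim\Rs(\de)$. On the rank-one subclass, the statistic $K_\de e-K_0e=cK_0u+\de Be$ is sufficient, and $Ax_0=x_0+c\|x_0\|_Hu$. So $\Ro(\de)\gtrsim\Rs(\de)$. Hence
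\[
R(\ep,\de)\asymp\Rs(\ep\vee\de).
\]
This rule, found in \cite{EK,HR} for Sobolev and Besov balls under $L^2$ loss, thus holds for every $F$ and every norm.

\medskip\noindent\textbf{Condition (i) is needed for $0<t<1$.} Let $F$ be the unit ball of $X=\ell^1$, and let $q$ be observed exactly. Let $\cA$ consist of the isometries $e_i\mapsto e_{\sigma(i)}$, where $\sigma$ is a finitely supported permutation of $\{1,2,\dots\}$. One draw reports, independently for each $i$, the label $\sigma(i)$ with probability $1/2$ and the label $1$ otherwise. From $m$ draws, estimate $\sigma(i)$ by a reported label other than $1$ if there is one, and by $1$ if not. This gives $\Ro\le2^{1-m}$.

Now take $q=e_1$ and let $\sigma$ be a uniform permutation of $\{1,\dots,d\}$. Given the data, $\sigma^{-1}(1)$ is uniform on the set of indices for which only the label $1$ was reported. The size of this set tends to infinity with $d$, so $R\ge1$ for every $m$. Under (i), Proposition \ref{solve} would give $R\to0$.

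\medskip\noindent\textbf{Failure of the plug-in estimator.} In Euclidean $\R^n$, let $K=\operatorname{diag}(n^{-1/2},1,\dots,1)$, $f=e_1$, $\ep=0$ and $\de=n^{-5/8}$. Let $B$ be symmetric, with independent standard Gaussian entries on and above the diagonal. Then $\rho=\eta\le\sqrt2\,n^{-1/8}$, so Algorithm II has error $O_\PP(n^{-1/8})$.

Let $b$ be the first column of $B$ without its top entry, and let $W$ be the lower right block. The first coordinate of $K_\de^{-1}y$ is
\[
\frac{n^{-1/2}}{n^{-1/2}+\de B_{11}-\de^2\,b^{\top}(I+\de W)^{-1}b}.
\]
Since $\|\de W\|\to0$ in probability, the denominator is equivalent to $-n^{-1/4}$. So this coordinate tends to $0$, although its true value is $1$.

\section{Proofs}\label{secproofs}

\subsection{Preliminary lemmas}

Projections and minimax estimators are only used approximately. Fix a tolerance $\iota>0$ and a dense sequence in $MF$. The projection $\pi(z)$ of $z$ on $MF$ is the first term of the sequence within $\dist(z,MF)+\iota$ of $z$. For every $v\in X$,
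\begin{equation}\label{proj}
\|\pi(z)-v\|\le2\|z-v\|+\dist(v,MF)+\iota .
\end{equation}
Since $\pi$ takes countably many values, we may choose an estimator for each value without measurability problems. Each construction below has finitely many steps, so the tolerances add up to an arbitrarily small total. We omit them inside the proofs.

A \emph{scheme} is a rule that produces $z_1=x$, $z_2=q$, $z_3,\dots,z_N$. Each new term is either a fixed linear combination of earlier terms or the image under $A$ of a specified earlier term. Its output is $\Phi_A(x,q)=z_N$.

\begin{lemma}\label{scheme}
For each $\theta>0$ there is a scheme, depending only on $\kappa$ and $\theta$, such that
\[
\|\Phi_A(x,q)-A^{-1}q\|\le\theta\|x-A^{-1}q\|
\]
for all $x,q\in X$ and all $A$ satisfying (i).
\end{lemma}

\begin{proof}
Let $h=1/\lceil8\kappa^2\rceil$. For $t=0,h,2h,\dots,1$ we construct a scheme $\Phi^t$ with
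\[
\|\Phi^t_A(x,q)-A_t^{-1}q\|\le\tfrac12\|x-A_t^{-1}q\|.
\]
Take $\Phi^0_A(x,q)=q$. Given $\Phi^t$, put $q'=q-h(Ax-x)$, $z=A_t^{-1}q'$ and $x_*=A_{t+h}^{-1}q$. Then $x_*=A_t^{-1}\big(q-h(Ax_*-x_*)\big)$. Since $A-I$ is $2\kappa$-Lipschitz,
\[
\|z-x_*\|\le2\kappa^2h\|x-x_*\|\le\tfrac14\|x-x_*\|.
\]
Let $x'$ be obtained by applying $\Phi_A^t(\cdot,q')$ three times to $x$. Then
\[
\|x'-z\|\le\tfrac18\|x-z\|\le\tfrac5{32}\|x-x_*\|,
\]
and so $\|x'-x_*\|\le\frac12\|x-x_*\|$. We set $\Phi_A^{t+h}(x,q)=x'$. Iterating $\Phi^1$ gives any prescribed $\theta$.
\end{proof}

\begin{lemma}\label{noisy}
Assume (i) and (ii), and fix a scheme. There is $L\ge1$, depending only on $\kappa$ and the scheme, with the following property. For all $\de,M,\iota>0$ and $x,q\in MF$, some estimator $\hat\Phi$ based on an observation of the operator at level $\de$ satisfies
\[
\sup_{A\in\cA}\E\|\hat\Phi-\Phi_A(x,q)\|\le L\,\Ro(L\de,LM)+\iota .
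\]
\end{lemma}

\begin{proof}
By (ii), and because $F$ is convex and symmetric, all the $z_i$ lie in $L_1MF$, where $L_1$ depends only on $\kappa$ and the scheme. Let $\pi$ be the projection on $L_1MF$. Split the observation into $N$ parts of level $\sqrt N\de$.

Define $\hat z_1=x$, $\hat z_2=q$, and continue as follows. If $z_i$ is a linear combination of earlier terms, let $\hat z_i$ be the same combination of their estimates. If $z_i=Az_k$, let $\hat z_i$ be a minimax estimate of $A\pi(\hat z_k)$ computed from the $i$th part. That part is independent of $\hat z_k$. By conditioning and \eqref{proj},
\[
\E\|\hat z_i-z_i\|\le\Ro(\sqrt N\de,L_1M)+2\kappa\,\E\|\hat z_k-z_k\| .
\]
Induction on $i$ gives the claim with $\hat\Phi=\hat z_N$.
\end{proof}

\begin{proposition}\label{solve}
Assume (i) and (ii), and let $0<\theta\le1/2$. There is $L=L(\kappa,\theta)\ge1$ with the following property. For all $\de,M,\iota>0$ and every known $q\in MF$, some estimator $\hat x$ based on an observation of the operator at level $\de$ satisfies, for all $A\in\cA$,
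\begin{equation}\label{series}
\E\|\hat x-A^{-1}q\|\le2\dist(A^{-1}q,MF)+L\sum_{j\ge1}\theta^j\,\Ro(2^jL\de,LM)+\iota .
\end{equation}
If \eqref{doubling} holds and $\theta=1/(2D)$, the middle term is at most $C(\kappa,D)\,\Ro(\de,M)$.
\end{proposition}

\begin{proof}
Take the scheme of Lemma \ref{scheme} with factor $\theta/2$, and let $L_0$ be its constant in Lemma \ref{noisy}. Put $x_*=A^{-1}q$ and $d=\dist(x_*,MF)$. Since $F$ is bounded, (ii) gives $A0=0$. Hence $\|x_*\|\le\kappa\|q\|$.

Split the observation into parts of levels $2^j\de$, $1\le j\le J$. This is possible because $\sum_{j\ge1}4^{-j}<1$. Let $x_{J+1}=0$. For $j=J,\dots,1$, estimate $\Phi_A(x_{j+1},q)$ from the part of level $2^j\de$ by Lemma \ref{noisy}. Let $x_j$ be the projection of this estimate on $MF$. The part is independent of $x_{j+1}$, so by \eqref{proj} the errors $e_j=\E\|x_j-x_*\|$ satisfy
\[
e_j\le\theta e_{j+1}+d+2L_0\,\Ro(2^jL_0\de,L_0M).
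\]
Therefore
\[
e_1\le\theta^J\kappa\|q\|+2d+2L_0\sum_{j=1}^J\theta^{j-1}\Ro(2^jL_0\de,L_0M).
\]
Take $J$ large, $\hat x=x_1$ and $L=2L_0/\theta$. The last assertion follows from
\begin{equation}\label{growth}
\Ro(2^jL\de,LM)\le D^{\,j+\lceil\log_2L\rceil}\,\Ro(\de,M),
\end{equation}
which is a consequence of \eqref{doubling}.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{general} and \ref{adapt}}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\theta=1/(2D)$. All constants depend only on $\kappa$ and $D$.

\smallskip\noindent\emph{Upper bound.} If $f\in F$, then $q=Af\in\kappa F$. Projecting a minimax estimator gives $\hat q\in\kappa F$ with $\E\|\hat q-q\|\le2\Rs(\ep,\kappa)$. Conditionally on $\hat q$, apply Proposition \ref{solve} to $\hat q$ with $M=\kappa$, and call the result $\hat f$. We have
\[
\dist(A^{-1}\hat q,\kappa F)\le\|A^{-1}\hat q-f\|\le\kappa\|\hat q-q\|.
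\]
Hence $\E\|\hat f-f\|\le6\kappa\Rs(\ep,\kappa)+C\Ro(\de)$, and \eqref{doubling} finishes the argument.

\smallskip\noindent\emph{Lower bound.} Since $I\in\cA$, we have $R(\ep,\de)\ge\Rs(\ep)$. To treat $\Ro$, introduce
\[
S(\de,M)=\sup_{q\in MF}\ \inf_{\hat x}\ \sup_{A\in\cA}\E\|\hat x-A^{-1}q\|,
\]
where $\hat x$ uses $q$ and the observation of the operator. This is the risk $\Ro$ of the class $\cA^{-1}=\{A^{-1}:A\in\cA\}$, for the same data.

Knowing $q\in MF$, one can simulate $y$. Also $A^{-1}q\in\kappa MF$ by (iii). Thus
\begin{equation}\label{S1}
S(\de,M)\le R(\ep,\de,\kappa M).
\end{equation}
Next apply Proposition \ref{solve} with radius $\kappa M$. The distance term vanishes by (iii), so
\begin{equation}\label{S2}
S(\de,M)\le C\,\Ro(\de,M).
\end{equation}

The identity
\[
(1-t)I+tA^{-1}=A_{1-t}\circ A^{-1}
\]
shows that $\cA^{-1}$ satisfies (i) with constant $\kappa^2$. It satisfies (ii) because $\cA$ satisfies (iii). We may therefore apply \eqref{series} to $\cA^{-1}$, with radius $\kappa M$ and right-hand side $x\in MF$. The solution to be estimated is $Ax\in\kappa MF$, so the distance term vanishes again. After enlarging $L$, we obtain
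\[
\Ro(\de,M)\le L\sum_{j\ge1}\theta^jS(2^jL\de,LM).
\]
By \eqref{S2} and \eqref{growth}, the terms with $j>J$ contribute at most $C2^{-J}\Ro(\de,M)$. Fix $J$ with $C2^{-J}\le1/2$. The risk $\Ro(\de,M)$ is finite by (ii), so these terms can be absorbed on the left. Since $S$ is nondecreasing in $\de$, \eqref{S1} gives
\[
\Ro(\de,M)\le2L\,S(2^JL\de,LM)\le2L\,R(\ep,2^JL\de,\kappa LM).
\]
Use this with $\de/(2^JL)$ in place of $\de$ and with $M=1/(\kappa L)$. Then \eqref{doubling} yields $\Ro(\de)\le CR(\ep,\de)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i) and (ii) hold by convexity and linearity. For $\lambda\ge1$, let $\cA_\lambda=I+(\cA-I)/\lambda$. This is a convex subset of $\cA$ containing $I$. The map $K_\de\mapsto K_0+\lambda(K_\de-K_0)$ identifies the experiment on $\cA_\lambda$ at level $\de$ with the experiment on $\cA$ at level $\lambda\de$. Hence
\begin{equation}\label{scaling}
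\Ro^{\cA}(\lambda\de,M)=\lambda\,\Ro^{\cA_\lambda}(\de,M)\le\lambda\,\Ro^{\cA}(\de,M).
\end{equation}
By linearity, $\Ro(\de,2M)=2\Ro(\de,M)$ and $\Rs(\ep,2M)=2\Rs(\ep/2,M)\le2\Rs(\ep,M)$. So \eqref{doubling} holds with $D=4$, and Theorem \ref{general} gives the upper bound.

For the lower bound take $\lambda=4\kappa$. Every $A\in\cA_\lambda$ satisfies $\|A-I\|\le1/2$ and $(A-I)F\subset\frac12F$. As $F$ is closed, the Neumann series gives $A^{-1}F\subset2F$. Thus $\cA_\lambda$ satisfies all of Assumption \ref{stab}, with constant $\kappa\vee2$. It also satisfies \eqref{doubling} with $D=4$, by the argument above. Apply Theorem \ref{general} to this subclass, and note that $\Ro^{\cA_\lambda}(\de)\ge\Ro^{\cA}(\de)/\lambda$ by the equality in \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adapt}]
Part (b) follows from $I\in\cA$ and Theorem \ref{main}.

For (a), divide $y$ by $\kappa$ and add independent noise to restore the level $\ep$. Apply the given estimator and multiply the result by $\kappa$. This produces $\tilde q$ with $\E\|\tilde q-q\|\le\kappa r_\alpha$ for all $\alpha$ and all $q\in\kappa F_\alpha$.

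Put $t_\alpha=r_\alpha+\Ro^\alpha(\de)$. Choose an index $\hat\alpha$ and $\hat q\in\kappa F_{\hat\alpha}$ such that $\|\tilde q-\hat q\|+t_{\hat\alpha}$ is at most twice its infimum over all such pairs. Since $X\times\R$ is separable and $\inf t_\alpha>0$, this can be done measurably within a fixed countable set of pairs. If $f\in F_\alpha$, then $(\alpha,q)$ is an admissible pair, so
\[
\|\tilde q-\hat q\|+t_{\hat\alpha}\le2\|\tilde q-q\|+2t_\alpha .
\]
Consequently $\E\|\hat q-q\|+\E t_{\hat\alpha}\le Ct_\alpha$.

Conditionally on $(\hat\alpha,\hat q)$, apply Proposition \ref{solve} with the class $F_{\hat\alpha}$, with $M=\kappa^2$ and with $\iota=t_{\hat\alpha}$. The distance term is zero by (iii). The resulting estimator satisfies
\[
\E\|\hat f-f\|\le C\,\E t_{\hat\alpha}+\kappa\,\E\|\hat q-q\|\le C't_\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{imag}}

\begin{proof}
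The case $\eta=0$ is trivial. Regard $\mathbb C^n$ as a real normed space, with $\|a+\mathrm ib\|=\|a\|+\|b\|$. For a random vector $V$ write $|V|_2=(\E\|V\|^2)^{1/2}$. Put
\[
Z=\de K^{-1}(B+\mathrm iB'),\qquad\zeta=\ep K^{-1}\xi,\qquad v=\zeta-Zf .
\]
For fixed $h\in\mathbb C^n$ we have $|Zh|_2\le2\eta\|h\|$. Since $\xi$ and $B$ are independent and centred, Jensen's inequality gives $|\zeta|_2\le\rho$ and $|Zf|_2\le2\rho$.

\smallskip\noindent\emph{Powers of $Z$.} We use a standard decoupling argument for Gaussian chaos (see \cite{Kw}). Let $Z_1,\dots,Z_k$ be independent copies of $Z$, and realize $Z$ as $k^{-1/2}\sum_jZ_j$. The family $W_j=Z_j-k^{-1/2}Z$ is independent of $Z$. Its law is unchanged when all $W_j$ are multiplied by the same complex number of modulus one. So, in the expansion of $\prod_j(k^{-1/2}Z+W_j)$, every term that contains some $W_j$ has conditional mean zero given $Z$. Thus
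\[
\E[Z_1\cdots Z_k\mid Z]=k^{-k/2}Z^k .
\]
This is the step that needs the imaginary noise. Jensen's inequality and successive conditioning give
\begin{equation}\label{power}
|Z^kh|_2\le k^{k/2}(2\eta)^{k-1}|Zh|_2\le(2\eta\sqrt k)^k\|h\| .
\end{equation}

\smallskip\noindent\emph{The event $\Omega$.} Let $m=\lfloor1/(16\eta^2)\rfloor-1$. If $m<1$, the stated bound on $\PP(\Omega^c)$ exceeds $1$ and we take $\Omega=\emptyset$. Otherwise $2\eta\sqrt{m+1}\le1/2$, and we put $\Omega=\{\|Z^m\|\le1/2\}$.

By Auerbach's lemma, $\R^n$ has a basis of unit vectors $e_1,\dots,e_n$ whose coordinate functionals have norm one. Then $\|Z^m\|\le\sum_i\|Z^me_i\|$. By \eqref{power} and Markov's inequality,
\[
\PP(\Omega^c)\le4n^24^{-m}\le64\,n^2\,2^{-1/(8\eta^2)}.
\]

\smallskip\noindent\emph{The remainder.} On $\Omega$ the matrix $I+Z$ is invertible, with
\[
(I+Z)^{-1}=\big(I-(-Z)^m\big)^{-1}\sum_{k=0}^{m-1}(-Z)^k .
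\]
Moreover
\[
(K_\de+\mathrm i\de B')^{-1}y-f=(I+Z)^{-1}v=v-(I+Z)^{-1}Zv,
\]
and $\operatorname{Re}v=K^{-1}(\ep\xi-\de Bf)$. So on $\Omega$ the remainder has norm at most $2\sum_{k=1}^m\|Z^kv\|$. For $1\le k\le m$, \eqref{power} gives
\[
|Z^k\zeta|_2\le2\sqrt k\;2^{1-k}\eta\rho,\qquad|Z^{k+1}f|_2\le4(k+1)\,2^{1-k}\eta\rho,
\]
where the first bound is obtained by conditioning on $\zeta$. Finally, $2\sum_{k\ge1}(6k+4)2^{1-k}=64$.
\end{proof}

\subsection{Proof of Theorem \ref{Lp}}

Take $K_0=\mathcal J^r$ and $Af=af+w*f$, so that $g*f=K_0Af$. The class \eqref{kernels} is convex and contains $A=I$. The norm $\int_0^1e^{-Qt}|w|$ is submultiplicative under convolution. A Neumann series therefore gives $A^{-1}f=a^{-1}f+\tilde w*f$ with $\int_0^1e^{-Qt}|\tilde w|\le1/a$. Convolution commutes with $\Delta_h$. By Young's inequality, Assumption \ref{stab} holds with $\kappa=2Qe^Q$, for all $s$ and $p$. By Theorem \ref{main}, it remains to evaluate $\Rs$ and $\Ro$.

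\subsubsection{Upper bounds}

Fix a smooth $\chi\ge0$ with integral $1$ and compact support in $(0,1/2)$. Put
\[
\varphi=\sum_{i=1}^k(-1)^{i+1}\binom ki\frac1i\,\chi(\cdot/i),\qquad\varphi_j=2^j\varphi(2^j\cdot)\ \ (j\ge0),\qquad\varphi_{-1}=0 .
\]
Then $x-\varphi_j*x=\int\chi(v)\Delta^k_{2^{-j}v}x\,dv$, so $\|x-\varphi_j*x\|_p\le2^{-js}$ for $x\in F$.

The statistic $\varphi_j^{(r)}*y$ has mean $\varphi_j*q$. Its noise is Gaussian, with standard deviation $\lesssim\ep2^{j(r+1/2)}$ at each point. Optimizing $j$ gives $\Rs(\ep)\lesssim\ep^{2s/(2s+2r+1)}$.

To bound $\Ro$, fix $x\in F$. Telescoping $\varphi_j*\varphi_j*x$, as in \cite{Ry}, gives
\[
Ax=\sum_{j\ge0}\psi_j*Ax_j,\qquad\psi_j=\varphi_j+\varphi_{j-1},\qquad x_j=(\varphi_j-\varphi_{j-1})*x,
\]
with $\|x_j\|_p\lesssim2^{-js}$. We estimate each term separately.

\begin{lemma}\label{level}
Let $N=2^j$ and $\tau=\de N^r$, and let $u$ be known, with $\|u\|_p\le1$. Uniformly over the kernels \eqref{kernels}, the function $\psi_j*Au$ can be estimated with $L^p$ risk at most a constant times
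\[
E_N=\begin{cases}\min(1,\tau),&p\ge2,\\ \min\big(1,\ \tau^{2-2/p},\ \tau N^{1/p-1/2}\big),&1\le p<2.\end{cases}
\]
\end{lemma}

\begin{proof}
The zero estimator has risk $\lesssim1$. The statistic $T(u)=\psi_j^{(r)}*u*g_\de$ has mean $\psi_j*Au$. At each point its noise is Gaussian, with standard deviation at most
\begin{equation}\label{sd}
\de\|\psi_j^{(r)}*u\|_2\lesssim\tau\min\big(\|u\|_2,\ N^{(1/p-1/2)_+}\|u\|_p\big),
\end{equation}
by Young's inequality. The same quantity bounds its $L^p$ risk, up to a constant. It remains to obtain $\tau^{2-2/p}$ when $1<p<2$.

Let $\lambda_i=2^i\tau^{-2/p}$. Write $u=\sum_{i\ge0}u_i$, where $u_0=u\mathbf 1_{\{|u|\le\lambda_0\}}$ and $u_i=u\mathbf 1_{\{\lambda_{i-1}<|u|\le\lambda_i\}}$ for $i\ge1$. Then $\|u_i\|_2\le\lambda_i^{1-p/2}$ for $i\ge0$, and $\|u_i\|_1\le2\lambda_i^{1-p}$ for $i\ge1$. By \eqref{sd}, the noise in $T(u_i)$ has pointwise standard deviation at most
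\[
\sigma_i=C\tau\lambda_i^{1-p/2}=C\tau^{2-2/p}\,2^{i(1-p/2)}.
\]
Put $v_i=\psi_j*Au_i$. We estimate $v_0$ by $T(u_0)$, with risk $\lesssim\tau^{2-2/p}$.

For $i\ge1$ we have $\|v_i\|_1\lesssim\lambda_i^{1-p}\lesssim\sigma_i2^{-ip/2}$. Let $\hat v_i$ be obtained by soft thresholding the values of $T(u_i)$ at the level $t_i=2\sqrt i\,\sigma_i$. Soft thresholding a number $v+z$ at level $t$ estimates $v$ with error at most $\min(|v|,2t)+(|z|-t)_+$. If $z$ is centred Gaussian with variance at most $\sigma_i^2$, then $\E(|z|-t_i)_+^p\lesssim\sigma_i^pe^{-2i}$. Hence
\[
\E\|\hat v_i-v_i\|_p\lesssim t_i^{1-1/p}\|v_i\|_1^{1/p}+\sigma_ie^{-i}\lesssim\tau^{2-2/p}\big(\sqrt i\,2^{-i(p-1)/2}+2^{i/2}e^{-i}\big).
\]
The last factor is summable in $i$, so the sum of these estimators has the required risk.
\end{proof}

The lemma gives $\Ro(\de)\lesssim\sum_NN^{-s}E_N$, where $N$ runs over the powers of two. The logarithm of $N^{-s}E_N$ is a concave, piecewise linear function of $\log N\ge0$. Its slopes do not depend on $\de$, and the last one is $-s$. For $p<2$, its possible vertices are
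\[
N=1,\qquad N=\de^{-1/(r+1/2)},\qquad N=\de^{-1/r}.
\]
The values of $N^{-s}E_N$ at these points are
\[
\de,\qquad\de^{(s+1-1/p)/(r+1/2)},\qquad\de^{s/r}.
\]
For $p\ge2$ only the first and last vertices occur, and the middle exponent is at least $\min(1,s/r)$. If a single exponent attains $\gamma$, no slope is zero. The terms then decay geometrically on both sides of the maximum, and the sum is $\lesssim\de^\gamma$. In every case it is $\lesssim\de^\gamma\log(1/\de)$.

\subsubsection{Lower bounds}

We use Assouad's lemma \cite[Section 2.7]{T} in the following form. Consider a white noise experiment indexed by signs $\omega_1,\dots,\omega_m$. Suppose that changing one sign moves the mean by at most the noise level in $L^2$. Suppose also that the target is $v_0+\sum_i\omega_iv_i$, where $v_1,\dots,v_m$ have disjoint supports. Then the minimax $L^1$ risk, and hence the $L^p$ risk, is $\gtrsim\sum_{i\ge1}\|v_i\|_1$.

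Below, $c$ is a small constant and $a=1$. Let $v$ be a smooth function vanishing near $0$, and let $N\ge1$. If $\|v\|_p\lesssim N^{-s}$ and $\|v^{(k)}\|_p\lesssim N^{k-s}$, then $cv\in F$, because
\[
\|\Delta_h^kv\|_p\le\min\big(2^k\|v\|_p,\ h^k\|v^{(k)}\|_p\big).
\]

For $\Rs$, take $q(t)=cN^{-s}\sum_{i=0}^{N-1}\omega_i\chi^{(r)}(Nt-i)$ with $N=\lceil\ep^{-1/(s+r+1/2)}\rceil$. One sign moves $\mathcal J^rq$ by $O(cN^{-s-r-1/2})$, which is at most $\ep$. So $\Rs(\ep)\gtrsim N^{-s}\asymp\ep^{2s/(2s+2r+1)}$.

For $\Ro$ we use three families. Each has $\|w\|_1\le1/2$, and so satisfies \eqref{kernels}.

\smallskip\noindent$\bullet$ Take $x=c\chi$ and the constant functions $w=\pm c\de$. This gives $\Ro(\de)\gtrsim\de$. In particular, we may assume below that $\de$ is small.

\smallskip\noindent$\bullet$ Take $N=\de^{-1/r}$, $x(t)=cN^{-s}\chi(t)\cos Nt$ and $w(t)=\pm c\chi(t)\cos Nt$. Integrating by parts $r$ times gives $\|\mathcal J^rw\|_2\lesssim cN^{-r}=c\de$. On the other hand,
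\[
w*x(t)=\pm\tfrac12c^2N^{-s}\big[(\chi*\chi)(t)\cos Nt+O(1/N)\big].
\]
Hence $\Ro(\de)\gtrsim N^{-s}=\de^{s/r}$. Since $\|w*x\|_p\gtrsim\|x\|_p$, these two operators also stay a fixed distance apart in operator norm as $\de\to0$.

\smallskip\noindent$\bullet$ Take $N=\lceil\de^{-1/(r+1/2)}\rceil$, $x(t)=cN^{1/p-s}\chi(Nt)$ and $w(t)=c\sum_{i=0}^{N-1}\omega_i\chi^{(r)}(Nt-i)$. One sign moves $g$ by $O(cN^{-r-1/2})$, which is at most $\de$. Also
\[
w*x(t)=c^2N^{1/p-s-1}\sum_{i=0}^{N-1}\omega_i\,(\chi*\chi^{(r)})(Nt-i),
\]
and the summands have disjoint supports. Hence $\Ro(\de)\gtrsim N^{1/p-s-1}\asymp\de^{(s+1-1/p)/(r+1/2)}$.

\smallskip
Together these give $\Ro(\de)\gtrsim\de^\gamma$, which proves Theorem \ref{Lp}.\qed

\subsection{Proof of Corollary \ref{laguerre}}

\begin{proof}
(a) Let $K_0$ and $A$ be multiplication by $(1-z)^\nu$ and by $1+w$. Since $s>1/2$, the set $W^s$ is bounded in $\ell^1$. The inequality $(j+k+1)^s\lesssim(j+1)^s+(k+1)^s$ then shows that products of two elements of $W^s$ lie in $CW^s$. So Theorem \ref{main} applies for small $c$.

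The coefficients of $(1-z)^{-\nu}$ are $O((k+1)^{\nu-1})$. The inverse of the $L\times L$ section of $K_0$ therefore has Hilbert--Schmidt norm $O(L^\nu)$. Inverting this section gives
\[
\Rs(\ep)\lesssim\inf_L\,(\ep L^\nu+L^{-s})\lesssim\ep^{s/(s+\nu)}.
\]
Conversely, fix an integer $m>\nu+1/2$ and let $h(z)=L^{1/2-s-m}(1+1/L-z)^{-m}$. Its coefficients show that $h\in CW^s$ and $\|h\|\asymp L^{-s}$. On the unit circle $|1-z|\le|1+1/L-z|$, so Parseval's identity gives $\|K_0h\|\lesssim L^{-s-\nu}$. Comparing $0$ with $h/C$ for $L\asymp\ep^{-1/(s+\nu)}$ yields $\Rs(\ep)\asymp\ep^{s/(s+\nu)}$.

We have $\|x(\hat w-w)\|\le\|x\|_{\ell^1}\|\hat w-w\|$, and the series $x=1$ lies in $W^s$. So $\Ro(\de)$ has the order of the minimax risk of estimating $w\in cW^\beta$ from $K_0w+\de b$. By the preceding computation, this order is $\de^{\beta/(\beta+\nu)}$.

(b) For large $Q$, the class contains that of (a) with $\beta=s$. This gives the lower bound.

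For the upper bound let $L=\lceil(\ep+\de)^{-1/(s+\nu)}\rceil$. By triangularity, the first $L$ equations involve only the first $L$ coefficients of $f$. Apply Algorithm II to these equations and project the result on the Euclidean unit ball. The truncated product $Bx$ equals $T_xb$, where the triangular Toeplitz matrix $T_x$ has norm at most $\|x\|_{\ell^1}$. Thus $\E\|K_L^{-1}Bx\|^2\le Q^2L^{2\nu}\|x\|_{\ell^1}^2$. It follows that
\[
\rho\lesssim(\ep+\de)L^\nu\lesssim L^{-s},\qquad\eta^2\lesssim\de^2L^{2\nu+1}\lesssim L^{1-2s}.
\]
As $s>1/2$, Theorem \ref{imag} gives $\PP(\Omega^c)\lesssim L^{-s}$. The risk is therefore at most
\[
(1+64\eta)\rho+2\,\PP(\Omega^c)+L^{-s}\lesssim L^{-s}.\qedhere
\]
\end{proof}

\end{document}
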